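\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
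\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Deep loci of Kac--Moody double Bott--Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Opening the crossings of a positive braid word in all possible orders produces finitely many cluster tori in its double Bott--Samelson variety. For every symmetrizable Kac--Moody algebra we determine their union: a point belongs to it exactly when the root spaces attached to its nonzero coordinates, together with their opposites and the Cartan subalgebra, generate the whole algebra. We deduce that in all finite and affine types, and in rank two, a point lies in no cluster torus if and only if it has a nontrivial stabilizer, for any braid and any choice of frozen variables. We also compute the deep locus for all symmetric Cartan matrices with off-diagonal entries at most $-2$. For each such matrix of rank at least three the stabilizer criterion fails, while the Lie-theoretic criterion remains exact.
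\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Points that lie in no chart}

The \emph{deep locus} $\cD(\A)$ of a cluster variety $\A$ is the complement of the union of its cluster tori. The group $\Aut(\A)$ of automorphisms that rescale all cluster variables acts freely on each of these tori. Hence $\cD(\A)$ contains the locus $\cS(\A)$ of points with nontrivial stabilizer. Castronovo, Gorsky, Simental and Speyer \cite{CGSS} call the points of $\cD(\A)\setminus\cS(\A)$ \emph{mysterious}. Their main result \cite[Theorem 1.2]{CGSS} excludes mysterious points for the double Bott--Samelson varieties of two-strand braids and of the three-strand braids $\sigma_1^a(\sigma_2\sigma_1)^b\sigma_2$, with arbitrary frozen variables.

They conjectured that no skew-symmetric locally acyclic cluster variety has mysterious points. Neville and Simental \cite{NS} found acyclic counterexamples. Up to frozen variables, these too are double Bott--Samelson varieties, for Kac--Moody algebras of indefinite type. A criterion for lying in a cluster torus that covers both families must therefore involve more than the stabilizer. This paper gives one.

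\subsection{From the root lattice to the Lie algebra}

Let $C=(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Let $\g$ be its complex Kac--Moody algebra, with Cartan subalgebra $\h$, root lattice $\Lambda$ and Weyl group $W$. Let $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$ be a positive braid word. In the statements of this introduction we assume, as we may after shrinking $I$, that every letter occurs in $\beta$.

The double Bott--Samelson variety $\BS(\beta)$ is an open subset of $\C^\ell$. Its coordinate $z_m$ has a weight, the real root
\[
\gamma_m=s_{i_1}\cdots s_{i_{m-1}}\alpha_{i_m}.
\]
A point $z$ has trivial stabilizer if and only if the roots $\gamma_m$ with $z_m\neq0$ generate $\Lambda$. We replace the lattice by the Lie algebra:
\[
\g_z=\big\langle\,\h,\ \g_{\gamma_m},\ \g_{-\gamma_m} : z_m\neq0\,\big\rangle\subseteq\g,
\qquad
\cR(\beta)=\{z\in\BS(\beta):\g_z\neq\g\}.
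\]
Each ordering of the $\ell$ crossings defines an open torus in $\BS(\beta)$, which we call an \emph{opening chart} (Section \ref{sec:opening}).

\begin{theorem}\label{thm:A}
For every $C$ and $\beta$, the opening charts are cluster tori, and their union is exactly $\BS(\beta)\setminus\cR(\beta)$. In particular,
\[
\cS(\BS(\beta))\subseteq\cD(\BS(\beta))\subseteq\cR(\beta).
\]
\end{theorem}

These charts use neither braid moves nor cyclic rotations of $\beta$. One consequence holds in all types. In type $A$ its hypothesis says that $\beta$ closes to a knot.

\begin{corollary}\label{cor:coxeter}
If the image of $\beta$ in $W$ is conjugate to a Coxeter element, then $\BS(\beta)$ is covered by cluster tori.
\end{corollary}

\subsection{Types without mysterious points}

\begin{theorem}\label{thm:B}
Suppose that each indecomposable block of $C$ is of finite type, of affine type (twisted or not), or of rank two. Then $\cS(\BS(\beta))=\cD(\BS(\beta))=\cR(\beta)$ for every $\beta$. Moreover, a cluster variety has no mysterious points whenever one of its seeds has the same principal part as a seed of $\BS(\beta)$.
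\end{theorem}

The theorem of \cite{CGSS} concerns particular words in types $A_1$ and $A_2$. Theorem \ref{thm:B} applies, for instance, to the cluster varieties of all double Bruhat cells of affine Kac--Moody groups \cite{BFZ,Wi}. Powers of a Coxeter word give the triangle products $\Gamma\boxtimes A_k$, for all $k$ and all acyclic quivers $\Gamma$ of Dynkin or extended Dynkin type.

\subsection{Types with mysterious points}

The next result treats indefinite types of arbitrary rank. Here the two bounds of Theorem \ref{thm:A} can differ, and the upper one is attained.

\begin{theorem}\label{thm:C}
Suppose that $C$ is symmetric and $c_{ij}\le-2$ for all $i\neq j$. Then $\cD(\BS(\beta))=\cR(\beta)$ for every $\beta$. If $|I|\geq3$, there is a word $\beta$ such that $\BS(\beta)$ has mysterious points.
\end{theorem}

We do not know whether $\cD(\BS(\beta))=\cR(\beta)$ in the remaining indefinite types, such as $E_{10}$. There we prove that the points of $\cR(\beta)$ avoid all opening charts, but not that they avoid all cluster tori.

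\subsection{Method}

The inductive scheme comes from \cite[Section 5]{CGSS}: open one crossing at a time without losing the hypothesis on the point. In that paper a suitable crossing is found by a case analysis of the word. We suppose instead that every available opening makes $\g_z$ smaller. We show that the roots of the nonzero coordinates, suitably conjugated, then behave like simple roots of $\g_z$. If $\g_z=\g$, this forces $\beta$ to be a Coxeter word. For Theorem \ref{thm:C}, we show that a point of $\cR(\beta)$ acquires a stabilizer on a finite covering of the Dynkin diagram.

\subsection{Related work}

Deep points in rank two and for marked surfaces were classified by Beyer and Muller \cite{BM} and Beyer \cite{Bey}. Mysterious points were excluded for tree quivers by Neville and Simental \cite{NS}, and for finite cluster type and locally acyclic surface type by Tyler \cite{Ty}. Quan \cite{Qu1,Qu2} compares the reduced-word atlas with the full atlas on double Bruhat cells of type $A$.

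In type $A$, opening charts appear in \cite{CGGS,GSW}. They are cluster charts by \cite{GSW}, and they cover up to codimension two by \cite{CGGS}. Subalgebras such as $\g_z$ and their systems of simple roots (Dynkin's $\pi$-systems) are studied in \cite{HKV,RV}.

\section{Double Bott--Samelson varieties}

\subsection{Cluster varieties}

Our cluster algebras are skew-symmetrizable and of geometric type over $\C$, with frozen variables inverted. For a seed with variables $x_m$ and extended exchange matrix $(b_{mk})$, put $\hat y_k=\prod_m x_m^{b_{mk}}$. Mutation at $k$ acts by
\begin{equation}\label{eq:mut}
x_k\mapsto \frac{1+\hat y_k}{x_k}\prod_m x_m^{[-b_{mk}]_+},\qquad
\hat y_k\mapsto\hat y_k^{-1},\qquad
\hat y_n\mapsto\hat y_n\,\hat y_k^{[b_{kn}]_+}(1+\hat y_k)^{-b_{kn}}\quad(n\ne k).
\end{equation}
The group $\Aut(\A)$ consists of the rescalings of one cluster that fix all $\hat y_k$. The matrix has \emph{really full rank} if its rows generate the full integer lattice. In that case $\Aut(\A)$ is a torus whose rank is the number of frozen variables.

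The next lemma is \cite[Corollary 3.19]{CGSS}. We recall the argument because we use it without skew-symmetry or local acyclicity.

\begin{lemma}\label{lem:frozen}
Let $\widetilde B_1$ and $\widetilde B_2$ have the same principal part, and let $\A_1,\A_2$ be their cluster varieties. If $\widetilde B_1$ has really full rank and $\A_1$ has no mysterious points, then $\A_2$ has none.
\end{lemma}

\begin{proof}
Append the $d$ frozen rows of $\widetilde B_2$ to $\widetilde B_1$, and let $\A_3$ be the resulting variety. The new rows are integer combinations of the old ones. Multiplying the initial variables by suitable monomials in the new frozen variables therefore matches the $\hat y_k$ of $\A_1$ with those of $\A_3$. By \eqref{eq:mut} we get $\A_3\cong\A_1\times(\C^\times)^d$, compatibly with cluster tori and automorphisms. So $\A_3$ has no mysterious points.

Setting the frozen variables of $\widetilde B_1$ to $1$ sends clusters to clusters and embeds $\A_2$ in $\A_3$. A deep point of $\A_2$ is deep in $\A_3$, so it is fixed by some $\zeta\ne1$ in $\Aut(\A_3)$. Frozen variables do not vanish, so $\zeta$ fixes all of them. Hence $\zeta$ defines a nontrivial element of $\Aut(\A_2)$ fixing the point.
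\end{proof}

\subsection{Kac--Moody groups}

We refer to \cite{Kac,Ku}. Write $\g=\n_-\oplus\h\oplus\n_+$, with Chevalley generators $e_i,f_i$, fundamental weights $\omega_i$ and $c_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Fix a nondegenerate invariant form. Let $G$ be the simply connected minimal Kac--Moody group, generated by subgroups $\varphi_i(\SL_2)$. It has a torus $H\cong(\C^\times)^I$ and Borel subgroups $\cB_\pm=H\cU_\pm$.

The big cell $\cU_-H\cU_+$ is the nonvanishing locus of the principal minors $\Delta_i$, where $\Delta_i(u_-hu_+)=\omega_i(h)$. A representative of $w\in W$ lies in the big cell only if $w=1$. Put
\[
B_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}=\exp(ze_i)\,\dot s_i .
\]

Let $\chi_i:\cU_+\to\C$ be the additive character with $\chi_i(\exp te_j)=\delta_{ij}t$, and put $\cB^i=H\ker\chi_i$. The group $\varphi_i(\SL_2)$ normalizes both $\ker\chi_i$ and $\bigoplus_{\alpha>0,\,\alpha\neq\alpha_i}\g_\alpha$. Thus an element $U=uh$, with $u\in\cU_+$ and $h\in H$, slides through $B_i(z)$:
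\begin{equation}\label{eq:slide}
U\,B_i(z)=B_i(z')\,U',\qquad z'=\alpha_i(h)z+\chi_i(u),\qquad U'\in s_i(h)\ker\chi_i\subseteq\cB^i .
\end{equation}

Let $\theta$ be the involution of $\g$ and $G$ that exchanges $e_i$ with $f_i$ and acts by $-1$ on $\h$. The anti-automorphism $\iota(g)=\theta(g)^{-1}$ exchanges $\cB_+$ with $\cB_-$. It fixes $H$ pointwise and fixes every $B_i(z)$.

\subsection{The variety and its seeds}

For $z\in\C^\ell$ put
\[
g_m=B_{i_m}(z_m),\qquad P_m=g_1\cdots g_m,\qquad w_m=s_{i_1}\cdots s_{i_m}.
\]
Then $\BS(\beta)=\{z\in\C^\ell:P_\ell\in\cB_-\cB_+\}$.

The polynomials $D_i[p,q]=\Delta_i(g_p\cdots g_q)$ are determined by the following rules. Deleting a first or last letter different from $i$ does not change $D_i[p,q]$. The empty interval gives $1$, and $D_{i_p}[p,p]=z_p$. For $p<q$ with $i_p=i_q=i$,
\begin{equation}\label{eq:Tsystem}
D_i[p,q-1]\,D_i[p+1,q]=D_i[p,q]\,D_i[p+1,q-1]+\prod_{k\neq i}D_k[p+1,q-1]^{-c_{ki}} .
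\end{equation}
In particular, $\BS(\beta)=(\C^\times)^\ell$ if the letters of $\beta$ are distinct.

For $1\le j\le\ell+1$ we define a seed $t_j$. Read the positions in the order $j,j+1,\dots,\ell,j-1,\dots,1$. Let $d=\ell-j+1$, and put $\varepsilon_n=1$ for $n\le d$ and $\varepsilon_n=-1$ for $n>d$. The first $n$ positions read form an interval $[p,q]$. Let $h_n$ be the $H$-component of $g_p\cdots g_q$ for generic $z$, with $h_0=1$. If $i$ is the letter read at step $n$, put
\[
x_n=\omega_i(h_n)=D_i[p,q],\qquad \mu_n=\omega_i(h_{n-1})\cdot(\alpha_i-\omega_i)(h_n).
\]
The index $n$ is mutable if $i$ is read again. If this next happens at step $n^+$, the $n$-th column of the exchange matrix is given by
\begin{equation}\label{eq:yhat}
\hat y_n=\mu_n^{\varepsilon_n}\,\mu_{n^+}^{-\varepsilon_{n^+}}\,\alpha_i(h_d)^{(\varepsilon_{n^+}-\varepsilon_n)/2}.
\end{equation}

\begin{theorem}[{Shen--Weng \cite[Theorem 1.1 and Section 3]{SW}}]\label{thm:SW}
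The seeds $t_j$ are mutation equivalent, and all cluster variables in their mutation class are regular on $\BS(\beta)$.
\end{theorem}

In \cite{SW} these are the seeds of certain triangulations, with the frozen variables at the left end set to $1$. One passes from $t_j$ to $t_{j+1}$ by a left reflection followed by flips, whose exchange relations are \eqref{eq:Tsystem}. See also \cite{CQW,Qin}.

The first variable of $t_j$ is $z_j$, and the frozen variables are the minors $\Delta_i(P_\ell)$ for the letters $i$ of $\beta$. Hence $\C[\BS(\beta)]$ equals the cluster algebra. In $t_1$ the monomial $\hat y_n=\mu_n/\mu_{n^+}$ contains $x_{n^+}$ with exponent $-1$ and no later variable, so the exchange matrix has really full rank.

The torus $T=\Hom(\Lambda,\C^\times)$ acts on $\BS(\beta)$, with weight $\gamma_m$ on $z_m$. In $t_1$ the variable $x_n$ has weight $\omega_i-w_n\omega_i$. Thus $\mu_n$ has weight $\alpha_i$, and $\hat y_n$ is invariant. If every letter occurs in $\beta$, the action is faithful, and comparing ranks gives $T=\Aut(\BS(\beta))$. In that case
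\begin{equation}\label{eq:stab}
z\notin\cS(\BS(\beta))\iff\{\gamma_m:z_m\neq0\}\text{ generates }\Lambda .
\end{equation}

\section{Opening crossings}\label{sec:opening}

\subsection{Opening charts}

Suppose that $z_j\neq0$. Then $g_j=L_jU_j$, where
\[
L_j=\exp(z_j^{-1}f_{i_j}),\qquad U_j=\exp(-z_je_{i_j})\,\alpha_{i_j}^\vee(z_j).
\]
Slide $U_j$ to the right by \eqref{eq:slide}, and slide $L_j$ to the left by the image of \eqref{eq:slide} under $\iota$:
\[
U_{m-1}g_m=g'_mU_m\quad(m>j),\qquad g_mL_{m+1}=L_mg'_m\quad(m<j),\qquad g'_m=B_{i_m}(z'_m).
\]
Let $\beta'$ be the word $\beta$ with its $j$-th letter deleted. We keep the old numbering of positions and put $g'_j=1$. Then
\begin{equation}\label{eq:open}
g_p\cdots g_q=L_p\,g'_p\cdots g'_q\,U_q\qquad(p\le j\le q).
\end{equation}

We say that $\pi_j(z)=z'$ is obtained by \emph{opening} the crossing $j$. By \eqref{eq:slide} and \eqref{eq:open}, the map $z\mapsto(z_j,z')$ is an isomorphism from $\{z_j\ne0\}\subseteq\BS(\beta)$ onto $\C^\times\times\BS(\beta')$. Given an ordering of the crossings, its \emph{opening chart} is the set of points at which all crossings can be opened in that order.

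\begin{proposition}\label{prop:cluster}
The preimage under $\pi_j$ of a cluster torus of $\BS(\beta')$ is a cluster torus of $\BS(\beta)$. Hence every opening chart is a cluster torus.
\end{proposition}

\begin{proof}
Omitting the first step from the reading order of $t_j$ gives one of the seeds constructed above for $\beta'$. Mark its data with primes, index its steps by $2,\dots,\ell$, and pull its variables back by $\pi_j$. By \eqref{eq:open} and \eqref{eq:slide} we have $h_n=h'_n\rho_n$, where:
\begin{itemize}
\item $h_1'=1$ and $\rho_1=\alpha_{i_j}^\vee(z_j)$;
\item $\rho_n=s_i(\rho_{n-1})$ for $2\le n\le d$, with $i$ the letter read at step $n$;
\item $\rho_n=\rho_d$ for $n>d$.
\end{itemize}
So $x_n/x'_n$ is a power of $x_1=z_j$. Since $\alpha_i-\omega_i=-s_i\omega_i$, we have $\mu_n=\mu'_n$ for $2\le n\le d$, and $\mu_n=\mu'_n\alpha_i(\rho_d)$ for $n>d$. Now \eqref{eq:yhat} gives $\hat y_n=\hat y'_n$ for all mutable $n\geq2$. In particular, the exchange matrices agree away from the index $1$.

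By \eqref{eq:mut} these properties persist under mutations at indices $n\geq2$. Thus every cluster of $\BS(\beta')$, multiplied by powers of $z_j$ and completed by $z_j$, is a cluster of $\BS(\beta)$.
\end{proof}

\subsection{Balanced subalgebras}

Call a subalgebra $\kk\subseteq\g$ \emph{balanced} if it contains $\h$ and is stable under $\theta$. Such a subalgebra is graded by $\Lambda$. The group $W$ permutes the balanced subalgebras, and $\g_z$ is balanced.

\begin{lemma}\label{lem:normal}
Let $\kk$ be balanced. If $e_i\in\kk$, then $\varphi_i(\SL_2)$ normalizes $\kk$. If $e_i\notin\kk$, then every element of $\cB_+$ normalizing $\kk$ lies in $\cB^i$.
\end{lemma}

\begin{proof}
The first claim holds because $e_i,f_i\in\kk$. For the second, the component of $\Ad(uh)\alpha_i^\vee$ in $\g_{\alpha_i}$ is $-2\chi_i(u)e_i$.
\end{proof}

\begin{definition}
The \emph{chain} of a balanced subalgebra $\kk$ along $\beta$ is the sequence $\kk_m=w_m^{-1}\kk$, for $0\le m\le \ell$. A position $m$ is \emph{thick} for $\kk$ if $\g_{\gamma_m}\subseteq\kk$, and \emph{thin} otherwise. We say that $\kk$ \emph{carries} $z$ if $z_m=0$ at every thin position, that is, if $\g_z\subseteq\kk$.
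\end{definition}

Thickness of $m$ is equivalent to $e_{i_m}\in\kk_{m-1}$ and to $e_{i_m}\in\kk_m$, and it implies $\kk_{m-1}=\kk_m$. So deleting a thick letter changes neither the chain nor the thickness of the other positions. If $\kk$ carries $z$, then $\Ad(g_m)\kk_m=\kk_{m-1}$ for all $m$. Along a word whose $j$-th letter has been deleted, we always put $\kk_j=\kk_{j-1}$.

\begin{lemma}\label{lem:carry}
Let $z_j\neq0$, let $z'=\pi_j(z)$, and let $j$ be thick for $\kk$. Then $\kk$ carries $z$ if and only if it carries $z'$, and in that case $U_\ell$ normalizes $\kk_\ell$. Consequently $\g_z=\langle\g_{z'},\g_{\gamma_j},\g_{-\gamma_j}\rangle$.
\end{lemma}

\begin{proof}
Suppose that $\kk$ carries one of $z$ and $z'$. We show by induction on $m\geq j$ that $U_m$ normalizes $\kk_m$. For $m=j$ this follows from Lemma \ref{lem:normal}. If $m>j$ is thick, all three factors of $U_m=(g'_m)^{-1}U_{m-1}g_m$ normalize $\kk_{m-1}=\kk_m$.

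If $m$ is thin, then $U_{m-1}\in\cB^{i_m}$ by Lemma \ref{lem:normal}. By \eqref{eq:slide}, $z'_m$ is a nonzero multiple of $z_m$, so both vanish. Then $U_m=\dot s_{i_m}^{-1}U_{m-1}\dot s_{i_m}$ normalizes $\kk_m$.

Thus both points vanish at all thin positions after $j$. The same argument with the $L_m$ handles the positions before $j$. The last claim follows by taking the smallest $\kk$ on each side of the equivalence.
\end{proof}

\begin{definition}
A position $j$ with $z_j\neq0$ is \emph{good} if $\g_{\pi_j(z)}=\g_z$, and \emph{bad} otherwise.
\end{definition}

By Lemma \ref{lem:carry}, $j$ is bad exactly when $e_{i_j}\notin\kk_j$, where $(\kk_m)$ is the chain of $\g_{\pi_j(z)}$ along $\beta'$.

\subsection{Reversal}\label{sec:reversal}

Applying $\iota$ shows that reversing the coordinates identifies $\BS(\beta)$ with the variety of the reversed word. Chains reverse to chains, with the same thick positions. Opening commutes with reversal, except that the factor $\alpha_{i_j}^\vee(z_j)$ is slid to the other side. This only multiplies the coordinates of $z'$ by nonzero scalars. Hence reversal preserves good and bad positions, and it preserves thickness for $\g_z$ and for $\g_{\pi_j(z)}$.

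\section{The union of the opening charts}

\subsection{Bad crossings stay thick}

Let $z\in\BS(\beta)$. There are unique elements $R_\ell,\dots,R_0\in\cB_+$ with
\[
P_\ell R_\ell\in\cU_-,\qquad g_mR_m\in R_{m-1}\,\dot s_{i_m}\exp(\C e_{i_m}).
\]
Indeed, multiplication $\cB_+\times\dot s_i\exp(\C e_i)\to\cB_+\dot s_i\cB_+$ is bijective. Let $R'_m$ be the corresponding elements for $z'=\pi_j(z)$, with $R'_{j-1}=R'_j$. Uniqueness, \eqref{eq:open} and the relations $g'_mU_m=U_{m-1}g_m$ give
\begin{equation}\label{eq:R}
R'_m=U_mR_m\qquad(m\geq j).
\end{equation}

\begin{lemma}\label{lem:R}
If $\kk$ carries $z\in\BS(\beta)$, then $R_m$ normalizes $\kk_m$ for every $m$.
\end{lemma}

\begin{proof}
For $m=\ell$ we use induction on the length of $\beta$. If $z=0$, then $P_\ell$ represents an element of $W$ and lies in the big cell, so $P_\ell$ and $R_\ell$ lie in $H$. Otherwise open a crossing and apply Lemma \ref{lem:carry} and \eqref{eq:R}.

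Now suppose that $R_m$ normalizes $\kk_m$. If $m$ is thick, then $R_{m-1}\in\varphi_{i_m}(\SL_2)\,R_m\,\varphi_{i_m}(\SL_2)$ normalizes $\kk_{m-1}=\kk_m$. If $m$ is thin, then $z_m=0$ and $R_m\in\cB^{i_m}$. Hence $R_{m-1}=\dot s_{i_m}R_m\dot s_{i_m}^{-1}$, which normalizes $\kk_{m-1}$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $z\in\BS(\beta)$, let $k$ be bad, and let $j\neq k$ satisfy $z_j\neq0$. Then, in the word with the $j$-th letter deleted, the position $k$ is thick for $\g_{\pi_j(z)}$.
\end{lemma}

\begin{proof}
By Section \ref{sec:reversal} we may assume that $j<k$. Put $i=i_k$.

First open $k$. Since $k$ is bad, Lemmas \ref{lem:R} and \ref{lem:normal} applied to $\pi_k(z)$, together with \eqref{eq:R}, give
\[
\exp(-z_ke_i)\,\alpha_i^\vee(z_k)\,R_k\in\cB^i .
\]
As $z_k\ne0$, it follows that $R_k\notin\cB^i$.

Now open $j$ instead. Here $U_k\in\cB^i$ by \eqref{eq:slide}, so $R'_k=U_kR_k\notin\cB^i$. By Lemma \ref{lem:R}, $R'_k$ normalizes the $k$-th term of the chain of $\g_{\pi_j(z)}$. By Lemma \ref{lem:normal} that term contains $e_i$.
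\end{proof}

\subsection{Points with no good crossing}

\begin{lemma}\label{lem:push}
Suppose that $z\in\BS(\beta)$ has no good position, and let $z_j\neq0$. Then
\[
\Ad(P_j)e_{i_j}\in\Ad(P_m)\n_+\quad(j\le m\le\ell),\qquad
\Ad(P_{j-1})f_{i_j}\in\Ad(P_m)\n_-\quad(0\le m<j).
\]
\end{lemma}

\begin{proof}
Let $z'=\pi_j(z)$, and let $(\kk_m)$ be the chain of $\g_{z'}$ along $\beta'$. Since $j$ is bad, $f_{i_j}\notin\kk_j$. As $\kk_j$ is graded, $e_{i_j}$ is orthogonal to it. By invariance of the form,
\[
\xi_m=\Ad(g'_{j+1}\cdots g'_m)^{-1}e_{i_j}
\]
is orthogonal to $\kk_m$. We prove by induction on $m\geq j$ that
\[
\xi_m\in\n_+,\qquad\exp(-z_j\xi_m)\in\cU_+,\qquad U_m\in\exp(-z_j\xi_m)H.
\]
The case $m=j$ is clear.

Write $U_{m-1}=\exp(-z_j\xi_{m-1})h$, and let $c$ be the coefficient of $e_{i_m}$ in $\xi_{m-1}$. By \eqref{eq:slide},
\[
z'_m=\alpha_{i_m}(h)z_m-cz_j .
\]
Suppose that $c\neq0$. Then $f_{i_m}$ is not orthogonal to $\xi_{m-1}$, so $m$ is thin for $\g_{z'}$. Thus $z'_m=0$, and so $z_m\neq0$. By hypothesis $m$ is bad, which contradicts Lemma \ref{lem:key}.

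Hence $c=0$. Conjugation by $g'_m$ therefore keeps $\xi_{m-1}$ in $\n_+$ and its exponential in $\cU_+$. Also $hg_m\in g'_mH$, so $U_m\in\exp(-z_j\xi_m)H$. This completes the induction.

Since $U_jg_{j+1}\cdots g_m=g'_{j+1}\cdots g'_mU_m$, we obtain
\[
\Ad(g_{j+1}\cdots g_m)^{-1}e_{i_j}=z_j^2\Ad(U_m^{-1})\xi_m\in\n_+ .
\]
This is the first claim. Applying it to the reversed point, and then applying $\theta$, gives the second.
\end{proof}

We introduce some notation, valid for any $z$. Let $j_1<\dots<j_r$ be the positions of the nonzero coordinates, and put $j_0=0$ and $j_{r+1}=\ell+1$. Let $\dot u_m$ be the ordered product of the $\dot s_{i_k}$ with $k\le m$ and $z_k=0$, and let $u_m$ be its image in $W$. For $1\le a\le r$ and $j=j_a$, put
\[
\delta_a=u_j\alpha_{i_j},\qquad \hat e_a=\Ad(\dot u_j)e_{i_j},\qquad \hat f_a=\Ad(\dot u_j)f_{i_j},\qquad n_a=\dot u_jg_j\dot u_j^{-1},\qquad N_a=n_1\cdots n_a .
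\]
Then $P_m=N_a\dot u_m$ for $j_a\le m<j_{a+1}$, and
\begin{equation}\label{eq:fold}
n_a\in\exp(z_{j_a}^{-1}\hat f_a)\,H\exp(-z_{j_a}^{-1}\hat e_a),\qquad
\gamma_{j_a}=s_{\delta_1}\cdots s_{\delta_{a-1}}\delta_a .
\end{equation}

\begin{proposition}\label{prop:simple}
Suppose that $z\in\BS(\beta)$ has no good position. Then $[\hat e_a,\hat f_b]=0$ for all $a\neq b$, and $u_m^{-1}\delta_a$ is a positive root for all $a$ and all $0\le m\le\ell$.
\end{proposition}

\begin{proof}
Put $E_a=\Ad(N_a)\hat e_a$ and $F_a=\Ad(N_{a-1})\hat f_a$. These are the vectors in Lemma \ref{lem:push}. Let $\cE$ and $\cF$ be the Lie algebras generated by all the $E_a$ and by all the $F_a$. That lemma gives $\cE\subseteq\Ad(P_\ell)\n_+$ and $\cF\subseteq\n_-$. Since $P_\ell\in\cB_-\cB_+$, we have
\begin{equation}\label{eq:EF}
\cE\cap\cF=0 .
\end{equation}

Call $a\neq b$ \emph{compatible} if $[\hat e_a,\hat f_b]=0$. Applying $\theta$ shows that this relation is symmetric. If $a,a+1,\dots,b$ are pairwise compatible, then
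\begin{equation}\label{eq:gen}
\langle E_a,\dots,E_b\rangle=\Ad(N_b)\langle\hat e_a,\dots,\hat e_b\rangle,\qquad
\langle F_a,\dots,F_b\rangle=\Ad(N_{a-1})\langle\hat f_a,\dots,\hat f_b\rangle .
\end{equation}
Indeed, by \eqref{eq:fold} and compatibility, $\Ad(n_b^{-1})$ sends $\langle\hat e_a,\dots,\hat e_{b-1}\rangle$ to its conjugate by an element of $\exp(\C\hat e_b)$. This conjugate and $\hat e_b$ together generate $\langle\hat e_a,\dots,\hat e_b\rangle$. The first equality follows by induction on $b$. The second follows in the same way by descending induction on $a$.

Suppose that $a<b$ are incompatible, with $b-a$ minimal, and put $\eta=[\hat e_a,\hat f_b]\neq0$. We will contradict \eqref{eq:EF}.

By \eqref{eq:gen}, the algebra $\cE'=\Ad(N_{b-1}^{-1})\cE$ contains $\hat e_a,\dots,\hat e_{b-1}$. It also contains $\Ad(n_b)\hat e_b$, and hence $\Ad(y)\hat e_b$, where $y=\exp(z_{j_b}^{-1}\hat f_b)$. Let $V\subseteq\g$ be the module generated by $\hat e_a$ under $\langle\hat e_b,\hat f_b\rangle\cong\mathfrak{sl}_2$. It is finite-dimensional. It is irreducible, because it is generated by the one-dimensional weight space $\g_{\delta_a}$.

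The vector $\Ad(y^{-1})\hat e_a$ has a nonzero component in the lowest weight space of $V$, so it generates $V$ under $\ad\hat e_b$. Equivalently, $\hat e_a$ generates $V$ under brackets with $\Ad(y)\hat e_b$. Hence $\eta\in V\subseteq\cE'$.

Symmetrically, $\cF'=\Ad(N_a^{-1})\cF$ contains $\hat f_{a+1},\dots,\hat f_b$ and $\Ad(n_a^{-1})\hat f_a$. It therefore contains $\eta$ as well.

By \eqref{eq:fold} and compatibility, $n_{a+1}\cdots n_{b-1}=YhX$ with $h\in H$. Here $Y$ is a product of elements of the groups $\exp(\C\hat f_c)$, and $X$ is a product of elements of the groups $\exp(\C\hat e_c)$, for $a<c<b$. So $Y$ normalizes $\cF'$ and $X$ normalizes $\cE'$, and we get
\[
\Ad(N_aY)\eta\in\cF,\qquad \Ad(N_aYh)\eta=\Ad(N_{b-1}X^{-1})\eta\in\cE .
\]
These two nonzero vectors are proportional, because $\eta$ is a weight vector. This contradicts \eqref{eq:EF}, so all pairs are compatible.

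Finally, let $j_b\le m<j_{b+1}$. If $a\le b$, then \eqref{eq:gen} and Lemma \ref{lem:push} give
\[
\Ad(N_b)\hat e_a\in\langle E_1,\dots,E_b\rangle\subseteq\Ad(N_b\dot u_m)\n_+ .
\]
If $a>b$, they give $\Ad(N_b)\hat f_a\in\langle F_{b+1},\dots,F_r\rangle\subseteq\Ad(N_b\dot u_m)\n_-$. In both cases $u_m^{-1}\delta_a>0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Opening charts are cluster tori by Proposition \ref{prop:cluster}. If $z$ lies in one of them, repeated use of Lemma \ref{lem:carry} shows that every position is thick for $\g_z$. The chain of $\g_z$ is then constant and contains every $e_i$, so $\g_z=\g$.

Conversely, suppose that $\g_z=\g$, and argue by induction on $\ell$. If some position $j$ is good, then $\g_{\pi_j(z)}=\g$. In particular, every letter still occurs in $\beta'$. By induction $\pi_j(z)$ lies in an opening chart, and hence so does $z$.

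Suppose that no position is good. By the first claim of Proposition \ref{prop:simple},
\[
\kk=\langle\hat f_1,\dots,\hat f_r\rangle+\h+\langle\hat e_1,\dots,\hat e_r\rangle
\]
is a balanced subalgebra. It carries $z$ by \eqref{eq:fold}, so $\kk=\g$. Thus every root $\alpha$ lies in $\pm\sum_a\Z_{\geq0}\delta_a$. By the second claim of Proposition \ref{prop:simple}, the sign of $u_m^{-1}\alpha$ is independent of $m$.

If some $z_m$ were zero, the root $\alpha=u_{m-1}\alpha_{i_m}$ would violate this. So all coordinates are nonzero, and $\hat e_a=e_{i_a}$ for all $a$. Compatibility now says that the letters of $\beta$ are distinct. Hence $\BS(\beta)=(\C^\times)^\ell$, which is itself an opening chart.
\end{proof}

\section{Finite type, affine type and rank two}

For affine algebras, the next lemma is closely related to the classification of maximal closed subroot systems by Roy and Venkatesh \cite{RV}. We give a direct proof.

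\begin{lemma}\label{lem:lattice}
Let $C$ be as in Theorem \ref{thm:B}. If the set $\Psi$ of real roots of a balanced subalgebra $\kk$ generates $\Lambda$, then $\kk=\g$.
\end{lemma}

\begin{proof}
We may assume that $C$ is indecomposable. The set $\Psi$ is stable under its own reflections. By \cite[Proposition 3.6]{Kac}, it contains every real root that is a sum of two of its elements.

\smallskip
\emph{Case 1. $C$ is of finite or affine type.} We use the description of the real roots in \cite[Proposition 6.3]{Kac}. We first show that $\Psi$ is irreducible.

Let $\bar\Lambda$ be the quotient of $\Lambda$ by the radical of the invariant form. Up to scaling, it is either an indecomposable lattice of type $ADE$, or $\Z^n$ with orthonormal basis $\epsilon_1,\dots,\epsilon_n$ and $n\geq2$. The second case occurs in types $B_n$, $B_n^{(1)}$ (including $C_2^{(1)}$), $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$.

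If $\Psi$ is reducible, its components split $\bar\Lambda$ orthogonally. So $\bar\Lambda=\Z^n$, and the components partition the coordinates. Each component contains a root lying over some $\pm\epsilon_p$, because all other roots have even coordinate sum. The sum of two such roots from different components is not a root, since it would belong to $\Psi$ and connect the two components.

This leaves only type $D_{n+1}^{(2)}$, whose real roots are $\pm\epsilon_p+m\delta$ and $\pm\epsilon_p\pm\epsilon_q+2m\delta$, with $\delta$ the null root. Short roots from different components must have coefficients $m$ of different parities. So there are two components, and this parity is constant on each. Define $\Lambda\to\Z/2$ by sending $\delta$ to $1$ and $\epsilon_p$ to the parity of its component. This homomorphism is nonzero and kills $\Psi$, a contradiction.

Thus $\Psi$ is a reduced irreducible root system of finite or affine type \cite{Mac}, with root lattice $\Lambda$. In every such system the short roots are exactly the lattice vectors of minimal positive norm \cite[Propositions 5.10 and 6.3]{Kac}. So $\Psi$ contains all short roots of $\g$.

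Let $\kk'\subseteq\kk$ be generated by $\h$ and the short root spaces. It is $W$-stable. If $\alpha_i$ is a root of $\kk'$ and $c_{ji}=-1$, then so is $\alpha_j=s_j\alpha_i-\alpha_i$. In the finite and affine diagrams, every simple root is reached from a short one by such steps. Hence $\kk'=\g$.

\smallskip
\emph{Case 2. $|I|=2$ and $c_{12}c_{21}\geq5$.} After conjugating and renumbering we may assume that $\alpha_1\in\Psi$. Number the walls of the infinite dihedral group $W$ consecutively by $\Z$, so that the walls $0,1,2,3,\dots$ have roots $\alpha_1,\alpha_2,s_2\alpha_1,s_2s_1\alpha_2,\dots$. The walls of $\Psi$ form a subgroup $n\Z$ with $n\geq1$, and $\Lambda$ is generated by $\alpha_1$ and the root of wall $n$. That root must therefore have $\alpha_2$-coefficient $1$.

With $a=-c_{12}$ and $b=-c_{21}$, these coefficients for $n=1,2,\dots$ are $1,\ b,\ ab-1,\ b(ab-2),\dots$. They increase along each parity class. So either $n=1$, or $n=2$ and $b=1$. In both cases $\alpha_2\in\Psi$, in the second because $\alpha_2=s_2\alpha_1-\alpha_1$.
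\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:stab} and Lemma \ref{lem:lattice}, $\cR(\beta)\subseteq\cS(\BS(\beta))$. Theorem \ref{thm:A} gives the two equalities, and Lemma \ref{lem:frozen} gives the last statement.
\end{proof}

\section{Coverings and mysterious points}

Throughout this section $C$ is symmetric and every letter occurs in $\beta$. Let $\Gamma$ be the graph on $I$ with $|c_{ij}|$ edges between $i\neq j$.

\subsection{Lifting cluster tori}

Let $\Pi$ be a finite group. Choose $\rho_e\in\Pi$ for each oriented edge $e$ of $\Gamma$, so that the opposite edge $\bar e$ has $\rho_{\bar e}=\rho_e^{-1}$. This defines a covering $\widetilde\Gamma$ with vertex set $I\times\Pi$. An edge $e:i\to j$ lifts to the edges joining $(i,g\rho_e)$ to $(j,g)$.

The lifts of a vertex are pairwise nonadjacent. Let $\tilde\beta$ be obtained from $\beta$ by replacing each letter by the product of its lifts. Let $\tilde z$ be obtained from $z$ by repeating each coordinate $|\Pi|$ times.

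\begin{proposition}\label{prop:lift}
The map $z\mapsto\tilde z$ sends every cluster torus of $\BS(\beta)$ into a cluster torus of $\BS(\tilde\beta)$.
\end{proposition}

\begin{proof}
By induction on the length of an interval, \eqref{eq:Tsystem} shows that the minor $D_{(i,g)}$ of a lifted interval pulls back to the minor $D_i$ of that interval. So $\BS(\beta)$ maps into $\BS(\tilde\beta)$. For the two seeds $t_1$ we also obtain the following property:
\begin{itemize}
\item[$(*)$] $\hat y_{(n,g)}$ pulls back to $\hat y_n$, and $x_{(n,g)}$ pulls back to $x_n$ times a Laurent monomial in frozen variables.
\end{itemize}

Let $Q$ be the mutable quiver of $t_1$ for $\beta$. It has horizontal arrows between consecutive occurrences of a letter, and its other arrows are labelled by oriented edges of $\Gamma$. Give the former degree $1\in\Pi$, and give an arrow labelled $e$ degree $\rho_e$. By \eqref{eq:yhat}, the mutable quiver for $\tilde\beta$ is the covering of $Q$ defined by this grading.

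For reduced words, Buan, Iyama, Reiten and Smith \cite[Section 6]{BIRS} construct a rigid potential on $Q$. Each of its terms is a cycle made of an arrow labelled $e$, an arrow labelled $\bar e$, and horizontal arrows. Thus every term has degree $1$.

A rigid potential of degree $1$ also exists for an arbitrary word. Add a vertex joined to every vertex of $\Gamma$ by a double edge, and insert the new letter between any two consecutive letters of $\beta$. The resulting word is reduced, and its quiver contains $Q$ as a full subquiver. Rigidity passes to full subquivers \cite[Proposition 8.9]{DWZ}.

We mutate this quiver with potential while keeping the grading, following the idea of graded mutation in \cite{AO}. Reversed arrows receive inverse degrees, and composite arrows receive the product of the degrees. The premutated potential then has degree $1$. Its reduction \cite[Theorem 4.6]{DWZ} can be performed homogeneously. Indeed, the quadratic part only pairs arrows of inverse degrees, and each later substitution adds to an arrow a combination of paths of the same degree. So the $2$-cycles removed by reduction lift to $2$-cycles.

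Rigidity is preserved by mutation and excludes $2$-cycles in the reduced quiver \cite[Corollary 6.11 and Proposition 8.1]{DWZ}. Therefore mutating the covering at all lifts of a vertex $k$ yields a covering of the mutation of $Q$ at $k$, and this can be repeated indefinitely.

At every stage, all arrows between two mutable fibers point the same way. By \eqref{eq:mut}, property $(*)$ persists. Thus every seed of $\BS(\beta)$ has a lift satisfying $(*)$, which proves the proposition.
\end{proof}

\subsection{Finding a stabilizer on a covering}

From now on assume that $c_{ij}\le-2$ for all $i\neq j$. Then $W$ is the free product of the groups $\{1,s_i\}$, and its Cayley graph is a tree.

\begin{lemma}\label{lem:deep}
Let $z\in\BS(\beta)$, and let $W$ act on a finite set $K$. Suppose that some $\kappa\in K$ is fixed by every $s_{\gamma_m}$ with $z_m\neq0$, but not by $W$. Then $z$ is deep.
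\end{lemma}

\begin{proof}
Let $M=\mathbb{F}_2^K$ be the permutation module. Let $V=M^{\oplus N}$ with $N=\max|c_{ij}|$, regard $M$ as the first summand, and put $\Pi=\mathrm{GL}(V)$. We choose the $\rho_e$ so that
\begin{equation}\label{eq:dilate}
\sum_{e:i\to j}\rho_e(v)=(s_j-1)v\qquad(v\in M,\ i\neq j).
\end{equation}

Fix a pair $\{i,j\}$, and number its edges $1,\dots,a$, all oriented from $i$ to $j$. For $k<a$, let $\phi_k=\psi_k:M\to V$ be the inclusion of the $(k+1)$-st summand. Put
\[
\phi_a=(s_j-1)-\sum_{k<a}\phi_k,\qquad \psi_a=(s_i-1)-\sum_{k<a}\psi_k .
\]
Since $a\geq2$, each of these maps is injective, and its image meets $M$ in $0$. So $v+\psi_k(v')\mapsto\phi_k(v)+v'$ is an isomorphism between two subspaces of $V$. Extend it to an element of $\Pi$ and assign it to the $k$-th edge. This gives \eqref{eq:dilate} for both $(i,j)$ and $(j,i)$.

Let $\widetilde\Lambda$ be the root lattice of $\widetilde\Gamma$, and put $\tilde s_i=\prod_gs_{(i,g)}$. For $v\in M$ define a homomorphism
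\[
\lambda_v:\widetilde\Lambda\to V,\qquad \lambda_v(\alpha_{(i,g)})=g\big((1-s_i)v\big).
\]
For $j\neq i$, equation \eqref{eq:dilate} gives
\[
\lambda_v(\tilde s_i\alpha_{(j,g)})=g\big((1-s_j)v+(s_j-1)(1-s_i)v\big)=g\big((1-s_j)s_iv\big).
\]
The outer equality is immediate for $j=i$. Hence $\lambda_v\circ\tilde s_i=\lambda_{s_iv}$.

The roots of $\tilde\beta$ over position $m$ are $\tilde s_{i_1}\cdots\tilde s_{i_{m-1}}\alpha_{(i_m,g)}$. The map $\lambda_\kappa$ sends them to $g\big((1-s_{i_m})w_{m-1}^{-1}\kappa\big)$, which vanishes when $z_m\neq0$. On the other hand $\lambda_\kappa\neq0$, because $W$ does not fix $\kappa$. By \eqref{eq:stab}, $\tilde z$ has a nontrivial stabilizer, so it is deep. By Proposition \ref{prop:lift}, so is $z$.
\end{proof}

To produce such actions we use the completion of a finite subtree familiar from M.~Hall's theorem \cite{St}. Let $K\subset W$ be the vertex set of a finite subtree of the Cayley graph, containing $1$ and at least one edge. Let $s_i$ act on $K$ by
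\begin{equation}\label{eq:action}
u\longmapsto\begin{cases}us_i&\text{if }us_i\in K,\\ u&\text{otherwise.}\end{cases}
\end{equation}
These involutions define an action of the free product $W$, and it does not fix $1$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{The deep locus.} By Theorem \ref{thm:A}, it suffices to show that every $z\in\cR(\beta)$ is deep. Let $v_m\in W$ be the product of the reflections at the positions $k\le m$ that are thin for $\g_z$. The chain of $\g_z$ is then $(v_m^{-1}\g_z)$. Some position is thin, since $\g_z\neq\g$. So $K=\{v_0,\dots,v_\ell\}$ spans a subtree with at least one edge.

Since the Cayley graph is a tree, every edge $\{u,us_i\}$ with both ends in $K$ is traversed at a thin position. Hence $u\alpha_i$ is not a root of $\g_z$. It follows that $v_{m-1}s_{i_m}\notin K$ whenever $m$ is thick. Under the action \eqref{eq:action}, the element $w_m^{-1}$ therefore sends $1$ to $v_m$ for all $m$, and $s_{\gamma_m}$ fixes $1$ for all thick $m$. Lemma \ref{lem:deep} shows that $z$ is deep.

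\smallskip
\emph{A mysterious point.} Suppose that $1,2,3\in I$, and take
\[
K=\{1,\ s_1,\ s_1s_2,\ s_1s_2s_3,\ s_1s_2s_3s_1\}.
\]
The word $\sigma_1\sigma_2\sigma_3\sigma_1\sigma_1\sigma_3\sigma_2\sigma_1$ walks along this path and back. At the first visit to each $u\in K$, insert every letter $i$ with $us_i\notin K$. Call the result $\beta$.

Let $z$ vanish exactly at the eight original letters. The roots $\delta_a$ of \eqref{eq:fold} are then the roots $u\alpha_i$ with $u\in K$ and $us_i\notin K$, and these are positive. Also $\dot u_\ell\in H$. By \eqref{eq:fold}, if $N_{a-1}$ lies in the big cell, then so does $N_a$ for all but finitely many values of $z_{j_a}$. So we can choose $z\in\BS(\beta)$. As above, Lemma \ref{lem:deep} with the action \eqref{eq:action} shows that $z$ is deep.

By \eqref{eq:fold}, the $\gamma_{j_a}$ and the $\delta_a$ generate the same lattice. If it is not $\Lambda$, some nonzero homomorphism $\lambda:\Lambda\to\mathbb{F}_p$ kills all $\delta_a$. Put $c=-c_{13}$.

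At $u=1$ we get $\lambda(\alpha_i)=0$ for $i\neq1$, so $\lambda(\alpha_1)\neq0$. At $u=s_1$ we get $0=\lambda(s_1\alpha_3)=c\lambda(\alpha_1)$, so $p$ divides $c$. At the other end of the path, $\lambda'=\lambda\circ s_1s_2s_3s_1$ kills $\alpha_i$ for $i\neq1$, so $\lambda'(\alpha_1)\neq0$. At $u=s_1s_2$ we get
\[
0=\lambda(s_1s_2\alpha_1)=\lambda'(s_1s_3\alpha_1)=(c^2-1)\lambda'(\alpha_1).
\]
So $p$ also divides $c^2-1$, which is impossible. By \eqref{eq:stab}, $z$ has trivial stabilizer and is mysterious.
\end{proof}

\section{When the deep locus is empty}

We return to an arbitrary $C$. For a balanced subalgebra $\kk$, let $\BS(\beta)_\kk$ be the set of points that it carries. This is the intersection of $\BS(\beta)$ with a coordinate subspace, and $\cR(\beta)$ is the union of these sets over all $\kk\neq\g$. Let $W_\kk\subseteq W$ be generated by the reflections in the real roots of $\kk$.

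\begin{proposition}\label{prop:nonempty}
The set $\BS(\beta)_\kk$ is nonempty if and only if $w_\ell\in W_\kk$.
\end{proposition}

\begin{proof}
Deleting a thick letter $j$ replaces $w_\ell$ by $s_{\gamma_j}w_\ell$, which does not affect membership in $W_\kk$. We use induction on $\ell$.

Let $z\in\BS(\beta)_\kk$. If $z=0$, then $w_\ell=1$. Otherwise open a crossing and apply Lemma \ref{lem:carry}.

Conversely, let $w_\ell\in W_\kk$. If some $j$ is thick, choose $z'\in\BS(\beta')_\kk$. By Lemma \ref{lem:carry}, any $z$ with $\pi_j(z)=z'$ is carried by $\kk$. If no position is thick, then $w_\ell^{-1}$ makes no positive root of $\kk$ negative. The only element of the reflection subgroup $W_\kk$ with this property is the identity \cite{Dy}. So $w_\ell=1$ and $0\in\BS(\beta)_\kk$.
\end{proof}

In the types covered by Theorems \ref{thm:B} and \ref{thm:C}, the deep locus is therefore empty exactly when $w_\ell$ lies in no $W_\kk$ with $\kk\neq\g$.

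\begin{proof}[Proof of Corollary \ref{cor:coxeter}]
The group $W$ permutes the proper balanced subalgebras. By Proposition \ref{prop:nonempty}, whether $\cR(\beta)$ is empty depends only on the conjugacy class of $w_\ell$. It is empty for a Coxeter word, whose variety is a single opening chart. Now apply Theorem \ref{thm:A}.
\end{proof}

\end{document}
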